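\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Calculating the linear response functions of non-interacting electrons at all Fermi energies, temperatures and frequencies in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}
PACS: 02.70.-c
\end{flushleft}

\begin{abstract}
A randomized algorithm is presented that gives a linear response function of non-interacting electrons at all Fermi energies, temperatures and frequencies in a single run. For a sparse Hamiltonian of dimension $N$ and $M$ timesteps, it takes $O(NM)$ operations and a fixed number of statevectors, apart from work that does not depend on $N$. This is the order of cost that the method of Iitaka {\it et al.}\ needs for one Fermi energy. Existing methods need $O(NM^2)$ operations for the same output. The algorithm attaches to each site one damped oscillator of random frequency and random damping. We prove that this adds no bias and raises the usual $1/N$ variance bound by only a factor $O(\log^2M)$, with no assumption on the gap, the density of states or the geometry. At equal guaranteed error the gain is therefore of order $M/\log^2M$. At a single frequency, including the dc limit, the conductivity is obtained at all Fermi energies in $O(NM)$ operations and $O(N)$ memory without this factor.
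\end{abstract}

\section{Introduction}

The response of a large disordered system is usually wanted as a function of both the frequency $\omega$ and the Fermi energy $\mu$, and often of the temperature $T$. Two families of order-$N$ methods are in use \cite{Fan}. We write $M$ for the number of timesteps or Chebyshev moments, which is roughly the band width divided by the energy resolution.

Iitaka {\it et al.}\ \cite{Iitaka} project a random vector on the Fermi sea and integrate the Schr\"odinger equation. This gives all frequencies in $O(NM)$ operations with a few statevectors. The calculation must be repeated for each $\mu$, as must its finite-temperature and accelerated versions \cite{Yuan,Concurrent}. The double Chebyshev expansion \cite{Wang,Weisse,KPM,Garcia,Joao} gives all $\mu$, $T$ and $\omega$ together, but it takes $O(NM^2)$ operations. For a given Fermi function, part of this expansion can be discarded \cite{Etter}. The fast Fourier--Chebyshev method \cite{FastCheb} gives the dc conductivity at all $\mu$ in $O(NM\log M)$ operations, at the price of storing $O(M)$ statevectors. Current large-scale work combines it with time propagation at fixed $\mu$ \cite{RSATB}. To our knowledge, none of these methods covers the $(\mu,\omega)$ plane with fewer than order $M^2$ operations per site.

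In this paper we cover the whole plane with order $M$ operations per site and a fixed number of statevectors (Theorem~\ref{thm:main}). We do not evaluate the $M^2$ inner products exactly. A random trace already has a statistical error of order $N^{-1/2}$, and we estimate the inner products to nearly that accuracy. The construction draws on sampled matrix products \cite{Drineas}, multilevel trace estimation \cite{Hallman}, forced oscillators \cite{Williams}, the reproducing formula of the Bergman space \cite{Duren}, and the use of decaying exponentials for streaming sums \cite{Dvijotham}. The estimator and its error bound are, as far as we know, new. All results are analytical, and no numerical tests are reported.

\section{Time-dependent methods}

This section locates the quadratic cost and constructs the oscillators that remove it.

Throughout, $H$, $A$ and $B$ are Hermitian $N\times N$ matrices, scaled so that their norms are at most $1$. Each can be applied to a vector in $O(N)$ operations. We put
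\[
U=e^{-iH},\qquad B(t)=e^{iHt}Be^{-iHt},\qquad \tr=N^{-1}\Tr ,
\]
and count one application of $U^{\pm1}$ as $O(N)$ operations. Finite precision is discussed in section~\ref{sec:response}. Basis vectors are called sites and are labelled by $x$.

\subsection{Repeat or store?}

For a real occupation function $f$ and $z=\omega+i\eta$ with $\eta>0$, the response per site is
\begin{align}
\chi_f(z)&=-i\int_0^\infty dt\,e^{izt}\tr\big(f(H)[B(t),A]\big)
=\int_0^\infty dt\,e^{izt}\,2\,{\rm Im}\,C_f(t),\label{eq:chi}\\
C_f(t)&=\tr\big(f(H)B(t)A\big).\label{eq:C}
\end{align}
The formula of \cite{Iitaka} has $f(H)=P=\theta(\mu-H)$ and a second projector $1-P$ before $A$. It gives the same $\chi$, because $\tr(PB(t)PA)$ is real.

We represent $f$ by a real trigonometric polynomial
\begin{equation}
f(E)=\sum_{|s|<L}f_s\,e^{isE},\qquad f_{-s}=\bar f_s,\qquad L=2^\ell\ge2 .\label{eq:f}
\end{equation}
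The degree $L$ fixes the resolution in $\mu$, as $M$ fixes that in $\omega$. In comparing costs we take $L$ and $M$ of the same order.

Let $\Phi$ be a complex Gaussian vector normalized to $\|\Phi\|^2=N$, so that it is uniform on a sphere. The fourth moments of the sphere give, for any matrix $X$,
\begin{equation}
\E\,\frac{\langle\Phi|X|\Phi\rangle}{N}=\tr X,\qquad
\Var\frac{\langle\Phi|X|\Phi\rangle}{N}=\frac{\tr X^\dagger X-|\tr X|^2}{N+1},\label{eq:trace}
\end{equation}
where $\Var Y=\E|Y-\E Y|^2$. For integer $t$ define
\[
u_t=U^t\Phi,\qquad v_t=BU^tA\Phi .
\]
The usual random-vector estimate of (\ref{eq:C}) is then
\begin{equation}
C_f^\Phi(t)=\frac{\langle\Phi|f(H)B(t)A|\Phi\rangle}{N}=\sum_{|s|<L}f_s\,\Gamma(s,t),\qquad
\Gamma(s,t)=\frac{\langle u_{t+s}|v_t\rangle}{N}.\label{eq:Gamma}
\end{equation}
Its variance is at most $\|f(H)\|^2/N$. This order cannot be lowered in general: if $A$ and $B$ are unitary and $f(H)$ is a projector of filling $n$, the variance is at least $n(1-n)/(N+1)$.

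The two established strategies are visible in (\ref{eq:Gamma}). One may sum over $s$ before propagating, and repeat the run for each $f$. Or one may store the statevectors and form the whole table $\Gamma(s,t)$, the time-domain counterpart of the double Chebyshev moments. For $L$ Fermi energies both cost $O(NLM)$, as shown in Table~\ref{tbl:cost}.\footnote{We count ordinary matrix multiplication. Fast rectangular multiplication can lower the exponent for the table, but it operates on large blocks of stored statevectors.}

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c|c}
\hline
Method & $\mu$ & $\omega$ & Operations & Vectors\\
\hline\hline
Time propagation \cite{Iitaka,Yuan} & one & all & $NM$ & $1$\\
\quad repeated & all & all & $NM^2$ & $1$\\
Double Chebyshev \cite{Wang,Weisse,Garcia} & all & all & $NM^2$ & $M$\\
Fourier--Chebyshev \cite{FastCheb} & all & dc & $NM\log M$ & $M$\\
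\hline
Theorem~\ref{thm:main} & all & all & $NM$ & $1$\\
\quad averaged to variance $O(1/N)$ & all & all & $NM\log^2M$ & $1$\\
Theorem~\ref{thm:single} & all & one & $NM$ & $1$\\
\hline
\end{tabular}
\caption{Orders of the $N$-dependent work and of the number of stored statevectors. The Chebyshev methods can store fewer vectors by repeating their recursions. With a fixed number of vectors, both take $O(NM^2)$ operations.}
\label{tbl:cost}
\end{table}

\subsection{All sites or some sites?}

The following rough count motivates the algorithm; it is not used in the proofs. The Fourier coefficients of a step decay as $1/s$. Suppose that $\Gamma(s,t)$ is estimated from a random fraction $1/|s|$ of the sites, chosen independently for each $s$. The added variance is about $\sum_s|f_s|^2|s|/N\sim(\ln L)/N$, and the work per timestep is about $N\ln L$.

The difficulty is memory. A site used for the lag $s$ must remember $|s|$ earlier amplitudes, which amounts to $NL$ numbers in total. We therefore replace the delayed amplitude by one that obeys a first-order recursion.

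\subsection{Free or forced?}

For $|\lambda|\le1$ and a direction $d=\pm1$, let
\begin{equation}
g^{d}_{\lambda,t}=\sum_{s=0}^{L-1}\lambda^su_{t+ds}=\psi_\lambda(U^d)\,u_t,\qquad
\psi_\lambda(\zeta)=\sum_{s=0}^{L-1}(\lambda\zeta)^s .\label{eq:g}
\end{equation}
Each component of this vector satisfies
\begin{equation}
g^d_{\lambda,t}(x)=\lambda\,g^d_{\lambda,t+d}(x)+u_t(x)-\lambda^L u_{t+dL}(x).\label{eq:osc}
\end{equation}
This is a damped oscillator forced by the wavefunction on the same site. It involves no other component of $g$, so {\em different sites may use different values of $\lambda$}. Iitaka {\it et al.}\ \cite{Iitaka} showed that forcing the wavefunction itself at many frequencies is inefficient. That objection does not apply here, since the wavefunction evolves freely.

We use $J=(\ell+1)L$ values of $\lambda$, labelled by $j=(l,k)$ with $1\le l\le\ell+1$ and $0\le k<L$:
\begin{gather}
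\lambda_j=\sqrt{\rho_l}\;e^{2\pi ik/L},\qquad a_j=\alpha_l/L,\label{eq:bank}\\
(\rho_l,\alpha_l)=(1-2^{-l},\,2^{-l})\quad(l\le\ell),\qquad
(\rho_{\ell+1},\alpha_{\ell+1})=(1,\,1/L).\nonumber
\end{gather}
The weights $a_j$ approximate the area measure on the unit disc. Write $\psi_j$ and $g^d_{j,t}$ for the quantities with $\lambda=\lambda_j$, and put
\[
m_s=\sum_l\alpha_l\rho_l^s,\qquad Z=\sum_{s=0}^{L-1}m_s .
\]

\begin{lemma}\label{lem:bank}
For $0\le s,s'<L$ and $|\zeta|=1$,
\begin{gather}
\sum_ja_j\lambda_j^s\bar\lambda_j^{s'}=m_s\delta_{ss'},\qquad m_s\ge\frac1{s+1},\qquad Z\le\ell+1,\label{eq:orth}\\
\sum_ja_j|\psi_j(\zeta)|^2=Z,\qquad u_{t+ds}=\frac1{m_s}\sum_ja_j\bar\lambda_j^s\,g^d_{j,t}.\label{eq:invert}
\end{gather}
\end{lemma}

\begin{proof}
The sum over $k$ vanishes unless $s=s'$, which gives the first identity. The points $\rho_l$ are the right ends of consecutive intervals of lengths $\alpha_l$ that partition $[0,1]$. Hence $m_s$ is an upper Riemann sum for $\int_0^1\rho^sd\rho=1/(s+1)$. Each $l\le\ell$ contributes at most $\alpha_l/(1-\rho_l)=1$ to $Z$, and $l=\ell+1$ contributes exactly $1$. The identities (\ref{eq:invert}) follow by inserting (\ref{eq:g}) and using the orthogonality in (\ref{eq:orth}).
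\end{proof}

\section{Non-interacting Electrons}

We now assign the oscillators to the sites at random and bound the resulting error, first in time and then in frequency.

\subsection{Linear response function}\label{sec:response}

Draw $\Phi$ and fix an integer $D\ge1$, the number of oscillators per site. The choice $D=1$ is allowed. For each direction $d=\pm1$, carry out one sweep as follows.

\begin{enumerate}
\item Calculate
\begin{equation}
p_j=\frac{a_j\,\|\psi_j(U^d)\Phi\|^2}{ZN}.\label{eq:p}
\end{equation}
These numbers sum to $1$ by (\ref{eq:invert}). Since $U$ is unitary, $\|g^d_{j,t}\|=\|\psi_j(U^d)\Phi\|$ at every $t$.
\item For each site $x$ and each $r=1,\dots,D$, draw a label $j(x,r)$ independently from the distribution $p$. Keep these labels throughout the sweep. The two sweeps use independent draws.
\item Let $t$ run from $dM$ to $-dM$. Update the numbers $g^d_{j(x,r),t}(x)$ by (\ref{eq:osc}), and at each $t$ accumulate
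\begin{equation}
b^d_j(t)=\frac1{DNp_j}\sum_{(x,r):\,j(x,r)=j}\overline{g^d_{j,t}(x)}\;v_t(x).\label{eq:bin}
\end{equation}
If $p_j=0$, set $b^d_j=0$.
\end{enumerate}
The estimates of the table and of the correlation function are
\begin{align}
\widehat\Gamma(ds,t)&=\frac1{m_s}\sum_ja_j\lambda_j^s\,b^d_j(t)\qquad(1\le s<L),\label{eq:main1}\\
\widehat C_f(t)&=\sum_{|s|<L}f_s\,\widehat\Gamma(s,t),\label{eq:main2}
\end{align}
where $\widehat\Gamma(0,t)=\langle u_t|v_t\rangle/N$ is evaluated directly. The function $f$ enters only in (\ref{eq:main2}), after all work on statevectors is finished. Our main result is the following.

\begin{theorem}\label{thm:main}
The table $\widehat\Gamma(s,t)$, $|s|<L$, $|t|\le M$, is obtained in
\[
O\big(DN(L+M)+ML\log^2L\big)
\]
operations, with $O(DN+L\log L)$ working memory besides the table itself. For every $f$ of the form (\ref{eq:f}) and every integer $|t|\le M$, we have $\E[\widehat C_f(t)\,|\,\Phi]=C^\Phi_f(t)$ and
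\begin{equation}
\E\big|\widehat C_f(t)-C_f(t)\big|^2\le\frac1N\left[\|f(H)\|^2+\frac{4(\log_2L+1)}{D}\sum_{s=1}^{L-1}(s+1)|f_s|^2\right].\label{eq:bound}
\end{equation}
\end{theorem}

The probabilities (\ref{eq:p}) favour oscillators that resonate with a large part of the spectrum. This is why flat bands and Landau levels do not spoil (\ref{eq:bound}). They depend on the same $\Phi$ as the vectors being sampled, and the next lemma controls that dependence.

\begin{lemma}\label{lem:ratio}
Let $G\neq0$ and $V$ be fixed matrices with $\|V\|\le1$. Then
\[
Q(\Phi)=\sum_x\frac{|(G\Phi)(x)|^2\,|(V\Phi)(x)|^2}{\|G\Phi\|^2}\qquad\text{satisfies}\qquad\E Q(\Phi)\le2 .
\]
\end{lemma}

\begin{proof}
Write $\Phi=\sqrt N\,\xi/\|\xi\|$, with $\xi$ a standard complex Gaussian vector. The function $Q$ is homogeneous of degree $2$, the norm of $\xi$ is independent of its direction, and $\E\|\xi\|^2=N$. Thus $\E Q(\Phi)=\E Q(\xi)$.

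Put $g=G\xi$ and $v=V\xi$, and use $\|g\|^{-2}=\int_0^\infty e^{-y\|g\|^2}dy$. The law of $\xi$, weighted by $e^{-y\|g\|^2}$ and renormalized, is circular Gaussian with covariance $(1+yG^\dagger G)^{-1}\le1$. Denote its average by $\E_y$. Then $\E_y|v(x)|^2\le\|V\|^2\le1$. Wick's theorem and the Cauchy--Schwarz inequality give
\[
\E_y|g(x)|^2|v(x)|^2=\E_y|g(x)|^2\,\E_y|v(x)|^2+\big|\E_y\,g(x)\overline{v(x)}\big|^2\le2\,\E_y|g(x)|^2 .
\]
Multiply by $\E e^{-y\|g\|^2}$, sum over $x$ and integrate over $y$. The result is
\[
\E Q(\xi)\le2\,\E\int_0^\infty\|g\|^2e^{-y\|g\|^2}dy=2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Firstly, we check the mean. By (\ref{eq:bin}), $\E[b_j^d(t)\,|\,\Phi]=\langle g^d_{j,t}|v_t\rangle/N$. This also holds when $p_j=0$, since then $g^d_{j,t}=0$. The second identity of (\ref{eq:invert}) now gives $\E[\widehat\Gamma(s,t)\,|\,\Phi]=\Gamma(s,t)$, and hence $\E[\widehat C_f(t)\,|\,\Phi]=C_f^\Phi(t)$.

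Secondly, we bound the variance. Fix $d$ and $t$, and omit them from the notation. The contribution of this sweep to (\ref{eq:main2}) is
\[
Y=\sum_ja_jc_jb_j,\qquad c_j=\sum_{s=1}^{L-1}\frac{f_{ds}\lambda_j^s}{m_s}.
\]
By (\ref{eq:orth}),
\begin{equation}
\sum_ja_j|c_j|^2=\sum_{s=1}^{L-1}\frac{|f_s|^2}{m_s}\le S_f:=\sum_{s=1}^{L-1}(s+1)|f_s|^2 .\label{eq:S}
\end{equation}
Given $\Phi$, the quantity $Y$ is a sum of $DN$ independent terms. The term $(x,r)$ takes the value $a_jc_j\overline{g_j(x)}v(x)/(DNp_j)$ with probability $p_j$. Bounding each variance by the second moment and inserting (\ref{eq:p}), we obtain
\[
\Var(Y|\Phi)\le\frac1{DN^2}\sum_{j}\frac{a_j^2|c_j|^2}{p_j}\sum_x|g_j(x)|^2|v(x)|^2
=\frac Z{DN}\sum_ja_j|c_j|^2\,Q_j(\Phi).
\]
Here the sums run over $p_j>0$, and $Q_j$ is the function of Lemma~\ref{lem:ratio} with $G=\psi_j(U^d)U^t$ and $V=BU^tA$. Therefore $\E\Var(Y|\Phi)\le2ZS_f/(DN)$.

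Given $\Phi$, the two sweeps are independent, so their variances add. Adding the variance of $C_f^\Phi(t)$ from (\ref{eq:trace}) and using $Z\le\ell+1$ proves (\ref{eq:bound}).

Thirdly, we count operations. For $\lambda_j=\sqrt\rho\,e^{i\vartheta}$,
\[
\|\psi_j(U^d)\Phi\|^2=\sum_{|n|<L}e^{in\vartheta}\,\langle\Phi|U^{dn}|\Phi\rangle\;\rho^{|n|/2}\sum_{s=0}^{L-1-|n|}\rho^s .
\]
The overlaps take $L$ timesteps. After that, one fast Fourier transform for each radius gives all the $p_j$. The labels are drawn by bisection in $O(DN\log L)$ operations.

The starting values of the oscillators at $t=dM$ are found from (\ref{eq:g}) by Horner's rule, $g\leftarrow\lambda g+u$, as $u$ moves from $u_{d(M+L-1)}$ to $u_{dM}$. Reaching these times and performing this loop costs $O(DN(L+M))$.

During the sweep we propagate only the three vectors $u_t$, $u_{t+dL}$ and $U^tA\Phi$. Equations (\ref{eq:osc}) and (\ref{eq:bin}) cost $O(DN+J)$ per step. Equation (\ref{eq:main1}) consists of $\ell+1$ Fourier transforms of length $L$ and costs $O(L\log^2L)$ per step. We store a fixed number of statevectors, $DN$ oscillators with their labels, and $O(J)$ further numbers.
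\end{proof}

The theorem assumes exact arithmetic and an exact $U$. In practice a polynomial of degree $O(\log(1/\delta'))$ applies $U$ with error $\delta'$. Because $|\lambda_j|\le1$, the recursion (\ref{eq:osc}) does not amplify earlier errors. Division by a very small $p_j$ is avoided by sampling from $(p_j+1/J)/2$, which at most doubles the second term of (\ref{eq:bound}). The output then changes by at most $\delta'$ times a polynomial in $L$ and $M$, so finite precision costs only a logarithmic factor.

\subsection{Fermi energy, temperature and frequency}\label{sec:fermi}

Let $n_F(y)=1/(1+e^y)$. One value of $L$ serves all Fermi energies and all temperatures above a chosen $T_0>0$.

\begin{lemma}\label{lem:fermi}
Let $0<\delta\le1/2$, and suppose that
\[
\tau=\min\Big\{T_0,\frac1{\ln(6/\delta)}\Big\},\qquad L\ge\frac2{\pi\tau}\ln\frac6{\tau\delta}.
\]
For every real $\mu$ and every $T\ge T_0$ there is an $f$ of the form (\ref{eq:f}) such that $|f_s|\le1/(\pi|s|)$ for $s\ne0$, and $|f(E)-n_F((E-\mu)/T)|\le\delta$ on $[-1,1]$.
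\end{lemma}

\begin{proof}
Take $f_s=(2\pi)^{-1}\int_{\mathbb R} F(E)e^{-isE}dE$, where
\[
F(E)=n_F\Big(\frac{E-\mu}T\Big)\,n_F\Big(\frac{E-2}\tau\Big)\,n_F\Big(\frac{-2-E}\tau\Big).
\]
The function $F$ is log-concave with values in $(0,1)$, so its total variation is at most $2$. Integration by parts gives $|f_s|\le1/(\pi|s|)$.

For $|{\rm Im}\,y|\le\pi/2$ we have ${\rm Re}\,e^y\ge0$, and so $|n_F(y)|\le\min(1,e^{-{\rm Re}\,y})$. Shifting the contour by $\pi\tau/2$ and using $\tau\le1$ gives
\[
|f_s|\le\frac{4+2\tau}{2\pi}\,e^{-\pi\tau|s|/2}\le e^{-\pi\tau|s|/2}.
\]
The terms with $|s|\ge L$ therefore sum to at most $(3/\tau)e^{-\pi\tau L/2}\le\delta/2$.

By Poisson summation the full series equals $\sum_kF(E+2\pi k)$. On $[-1,1]$, the term $k=0$ differs from the Fermi function by at most $2e^{-1/\tau}$. The other terms sum to at most $2\sum_{k\ge1}e^{-3k/\tau}\le e^{-1/\tau}$. Finally, $3e^{-1/\tau}\le\delta/2$.
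\end{proof}

For these functions $S_f\le(\ln L+3)/\pi^2$. Thus (\ref{eq:bound}) becomes
\begin{equation}
\E\big|\widehat C_f(t)-C_f(t)\big|^2\le\Delta^2:=\frac{(1+\delta)^2+\kappa_L/D}{N},\qquad
\kappa_L=\frac4{\pi^2}(\log_2L+1)(\ln L+3).\label{eq:Delta}
\end{equation}
For example, $\kappa_L<78$ when $L=16384$. The variance is brought back to $O(1/N)$ either by taking $D\ge\kappa_L$ or by averaging $\lceil\kappa_L\rceil$ runs with $D=1$. The second choice keeps the memory at $O(N)$.

To pass to frequencies, we interpolate in time with
\[
h(t)=\sinc(\pi t)\prod_{k\ge1}\sinc\frac t{k(k+1)},\qquad\sinc y=\frac{\sin y}y .
\]
The Fourier transform of $h$ is the indicator of $[-\pi,\pi]$ convolved with a probability measure on $[-1,1]$. It equals $1$ for $|\nu|\le\pi-1$ and $0$ for $|\nu|\ge\pi+1$. Poisson summation then gives
\begin{equation}
\sum_{n\in\mathbb Z}e^{-i\nu n}h(t-n)=e^{-i\nu t}\qquad(|\nu|\le2).\label{eq:interp}
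\end{equation}
At least $\sqrt{|t|/e}-2$ factors of $h$ have modulus at most $1/e$, so $|h(t)|\le e^{2-\sqrt{|t|/e}}$. In particular, $\Lambda=\sup_t\sum_n|h(t-n)|$ is a finite absolute constant. The final formula for the response function is
\begin{equation}
\widehat\chi_f(z)=\sum_{|n|\le M}w_n(z)\;2\,{\rm Im}\,\widehat C_f(n),\qquad
w_n(z)=\int_0^\infty e^{izt}h(t-n)\,dt .\label{eq:final}
\end{equation}
The work of evaluating it does not depend on $N$.

\begin{corollary}\label{cor:freq}
Choose $L$ and $f$ as in Lemma~\ref{lem:fermi}. There is a choice $M=O(\eta^{-1}\ln\delta^{-1}+\ln^2\delta^{-1})$ such that one run has the following properties for every $\mu$, every $T\ge T_0$ and every real $\omega$. The mean of $\widehat\chi_f(\omega+i\eta)$ differs from the exact Fermi--Dirac response by $O(\delta/\eta)$, and
\begin{equation}
\Var\widehat\chi_f(\omega+i\eta)\le\frac{4\Lambda^2\Delta^2}{\eta^2},\qquad
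\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\Var\widehat\chi_f(\omega+i\eta)\le\frac{2\Lambda^2\Delta^2}{\eta}.\label{eq:freq}
\end{equation}
\end{corollary}

\begin{proof}
Replacing the Fermi function by $f$ changes (\ref{eq:chi}) by at most $2\delta/\eta$. The function $C_f(t)$ contains only frequencies $|\nu|\le2$, so (\ref{eq:interp}) interpolates it exactly. Also $|C_f|\le2$. The error from omitting $|n|>M$ is therefore at most
\begin{equation}
4\int_0^\infty e^{-\eta t}\sum_{|n|>M}|h(t-n)|\,dt\le\frac{4\Lambda e^{-\eta M/2}+O(e^{-c\sqrt M})}{\eta},\label{eq:tail}
\end{equation}
where we split the integral at $t=M/2$ and $c>0$ is an absolute constant. This is $O(\delta/\eta)$ for the stated $M$.

The fluctuation of (\ref{eq:final}) is $\int_0^\infty e^{izt}R(t)\,dt$, where
\[
R(t)=\sum_{|n|\le M}h(t-n)\,2\,{\rm Im}\big[\widehat C_f(n)-C_f(n)\big].
\]
By (\ref{eq:Delta}) and Minkowski's inequality, $\E R(t)^2\le4\Lambda^2\Delta^2$. A second use of Minkowski's inequality gives the first bound in (\ref{eq:freq}), and Parseval's identity gives the second.
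\end{proof}

The estimate (\ref{eq:Gamma}) for a single Fermi energy obeys (\ref{eq:freq}) with $\Delta^2=(1+\delta)^2/N$. The bounds for the whole plane thus differ from these only by the factor $1+O(\kappa_L/D)$.

The errors can also be controlled at $K$ points $(\mu,T,\omega)$ simultaneously. By Chebyshev's inequality, one run lies within two standard deviations of its mean with probability at least $3/4$. Take the median of the real and of the imaginary parts over $O(\log(K/\gamma))$ runs. By Hoeffding's inequality, all $K$ values then lie within three single-run standard deviations of their means with probability at least $1-\gamma$.

Zero temperature is treated as in other polynomial methods. If $\mu$ is at distance $E_g$ from the spectrum, the choice $T=T_0=E_g/\ln\delta^{-1}$ reproduces the projector to within $\delta$. Without a gap, smoothing the step adds a bias of at most $(2/\eta)\tr|\theta(\mu-H)-n_F((H-\mu)/T_0)|$.

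One may ask whether other oscillators would reduce the two logarithms in $\kappa_L$. These logarithms come from the product of $\sum_ja_j|\psi_j|^2$ and $\sum_ja_j|c_j|^2$. Resolving $n$ Fermi energies among $n$ levels means factorizing the $n\times n$ triangular matrix of ones. Its singular values are $[2\sin((2k-1)\pi/(4n+2))]^{-1}$, $1\le k\le n$, and their sum is at least $(n/\pi)\ln(2n+1)$. The trace norm of a product is at most the product of the Frobenius norms. So for any exact factorization, the largest squared row norm of the first factor times the largest squared column norm of the second is at least $\pi^{-2}\ln^2(2n+1)$. This is the known logarithmic growth of triangular truncation \cite{Mathias}. It limits bounds of the present form and is not a lower bound for all algorithms.

\subsection{Conductivity}

Let $A$ and $B$ be components of the velocity, with matrix elements taken between eigenstates of $H$. Up to a constant factor, the Kubo conductivity with relaxation rate $\eta$ is
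\begin{equation}
\sigma_f(z)=\frac1N\sum_{a,b}\frac{f(E_a)-f(E_b)}{E_b-E_a}\;\frac{i\,B_{ab}A_{ba}}{z-(E_b-E_a)}
=\frac iz\big[\chi_f(z)-\tr(B\dot f)\big].\label{eq:sigma}
\end{equation}
Here $\dot f=\frac d{d\epsilon}f(H+\epsilon A)|_{\epsilon=0}$ has the matrix elements $A_{ba}[f(E_a)-f(E_b)]/(E_a-E_b)$, with the quotient read as $f'(E_a)$ when $E_a=E_b$. The second form in (\ref{eq:sigma}) follows from partial fractions.

The factor $1/z$ magnifies the sampling noise of $\widehat\chi_f$ at low frequency. For any one frequency, including $\omega=0$, the sampling of sites can be avoided altogether. Put $B_z=\sum_{|n|\le M}w_n(z)B(n)$, with $M$ as in Corollary~\ref{cor:freq}. In this subsection we expand $f=\sum_{n<L}\gamma_n\mathsf T_n$ in Chebyshev polynomials. We calculate
\begin{align}
y_n&=Uy_{n-1}+\bar w_nBu_n\quad(|n|\le M),&y_{-M-1}&=0,\quad y=U^{-M}y_M,\label{eq:y}\\
q_{n+1}&=2Hq_n-q_{n-1},&q_0&=\Phi,\quad q_1=H\Phi,\nonumber\\
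\dot q_{n+1}&=2H\dot q_n-\dot q_{n-1}+2Aq_n,&\dot q_0&=0,\quad\dot q_1=A\Phi .\label{eq:q}
\end{align}

\begin{theorem}\label{thm:single}
For fixed $z$, the $L$ numbers $\langle y|\dot q_n\rangle$ are obtained in $O(N(L+M))$ operations with a fixed number of statevectors. Let $f$ be any real polynomial of degree less than $L$, and let $f'_{\max}=\max_{[-1,1]}|f'|$. The estimate
\[
\widehat\sigma_f(z)=-\frac1N\sum_{n<L}\gamma_n\langle y|\dot q_n\rangle
\]
has bias $O(\delta f'_{\max}/\eta)$ and variance at most $\Lambda^2(f'_{\max})^2/(\eta^2N)$.
\end{theorem}

\begin{proof}
The cost can be read from the recursions. Solving (\ref{eq:y}) gives $y=\sum_n\bar w_nU^{-n}BU^n\Phi=B_z^\dagger\Phi$. Equation (\ref{eq:q}) is the derivative of the Chebyshev recursion for $H+\epsilon A$, so $\sum_n\gamma_n\dot q_n=\dot f\Phi$. Hence $\widehat\sigma_f=-\langle\Phi|B_z\dot f|\Phi\rangle/N$.

Its mean is the double sum in (\ref{eq:sigma}) with $i/(z-\nu)$ replaced by $\sum_{|n|\le M}w_ne^{-i\nu n}$, where $\nu=E_b-E_a$. By (\ref{eq:interp}) and (\ref{eq:tail}), these two functions differ by $O(\delta/\eta)$. Since $N^{-1}\sum_{a,b}|B_{ab}A_{ba}|\le1$, the bound on the bias follows. The bound on the variance follows from (\ref{eq:trace}), because $\|B_z\|\le\Lambda/\eta$ and $\tr\dot f^\dagger\dot f\le(f'_{\max})^2$.
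\end{proof}

For $T\ge T_0$ with $T_0\le1$, the Fermi function is analytic and bounded by $1$ in the strip $|{\rm Im}\,E|\le\pi T_0/2$. Its Chebyshev coefficients are therefore at most $2e^{-cT_0n}$ for an absolute $c>0$ \cite[Theorem~8.1]{Trefethen}. Since $|\mathsf T_n'|\le n^2$, a degree $L=O(T_0^{-1}\ln(1/(T_0\delta)))$ approximates both the function and its derivative to within $\delta$.

Theorem~\ref{thm:single} thus gives the dc conductivity tensor, including its Hall part, at all Fermi energies. Its line shape is set by $\eta$, whereas \cite{FastCheb} uses a kernel broadening. It avoids the $O(M)$ stored vectors of that method. The ingredients are familiar from density-matrix perturbation theory \cite{Niklasson}, and the dc conductivity has also been treated with few vectors by wave-packet and Lanczos methods \cite{Roche,Ortmann}.

The same recursion with $y=B\Phi$ estimates the static term $\tr(B\dot f)$ for all $f$, with variance at most $(f'_{\max})^2/N$. Combining it with Corollary~\ref{cor:freq} and (\ref{eq:sigma}) gives the conductivity on the whole $(\mu,\omega)$ plane, again with $O(N(L+M))$ work on statevectors. For $T\ge\eta$ and $\delta\le T$, the standard deviation is $O(\log L/(\eta|z|\sqrt N))$.

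\section{Summary}

We have shown that the dependence of a linear response function on the Fermi energy and the temperature can be obtained at nearly the cost of one Fermi energy. One randomly tuned oscillator per site replaces the $O(M^2)$ inner products of the double expansion. The work on statevectors falls from $O(NM^2)$ to $O(NM)$, or to $O(NM\log^2M)$ at the same variance bound. The method keeps the two advantages of the scheme of Iitaka {\it et al.}: it stores a fixed number of statevectors, and it gives the real and imaginary parts together.

The comparison concerns asymptotic cost at equal worst-case absolute error. Where the ordinary random-vector noise lies far below its bound, as it may inside an optical gap or for the conductivity at low frequency, the added noise can be relatively larger. Theorem~\ref{thm:single} treats selected frequencies in such regions without it. The value of $M$ at which the method overtakes existing programs remains to be measured.

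\end{document}
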